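\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Tamb}{Tamb}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lan}{Lan}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Om}{\mathcal{O}_m}
\newcommand{\Oa}{\mathcal{O}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
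\newcommand{\bR}{\mathbf{R}}
\newcommand{\un}{\underline{n}}

\title{A Direct Proof of the Bi-incomplete Hoyer--Mazur Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Blumberg and Hill, Chan showed that bi-incomplete Tambara functors are the equivariant commutative monoids in incomplete Mackey functors. We give a short, elementary proof. The universal property of the norm turns a norm multiplication into a family of operations that commute with transfers, and this commutation is Tambara's distributive law. The argument needs no norm functor for Tambara functors, no induction on the group, and no higher category theory.

We also give a brief proof of Chan's combinatorial criterion for the compatibility of two indexing categories.
\end{abstract}

\maketitle

\section{Introduction}

A commutative ring can be described internally, by operations on its elements, or externally, as an abelian group $M$ with a map $M\otimes M\to M$. To compare the two descriptions one needs only the universal property of the tensor product, which turns the external multiplication into an operation satisfying the distributive law. This paper shows that the equivariant comparison can be made in the same way.

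For a finite group $G$, Mackey functors take the place of abelian groups and Tambara functors \cite{Tam} take the place of commutative rings. A Tambara functor has multiplicative norms as well as additive transfers, and the box product of Mackey functors does not see the norms. Hill and Hopkins \cite{HH} therefore introduced equivariant symmetric monoidal structures, which have norm functors $\bN_K^H$ in addition to a product. Mazur, for cyclic $p$-groups, and Hoyer, in general, identified Tambara functors with the commutative monoids for such a structure \cite{Maz,HM,Hoy}.

Blumberg and Hill \cite{BH22} defined \emph{bi-incomplete} Tambara functors, whose norms and transfers are limited to a compatible pair of indexing categories $(\Om,\Oa)$. They conjectured that the Hoyer--Mazur theorem persists in this setting, and Chan \cite{Chan} proved it.

\begin{introthm}[Chan; proved below as Proposition \ref{prop:structure} and Theorem \ref{thm:main}]\label{thm:A}
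Let $(\Om,\Oa)$ be a compatible pair of indexing categories. The categories of $\Oa$-Mackey functors for the subgroups of $G$ form a symmetric monoidal $\Om$-Mackey functor. Its $\Om$-commutative monoids form a category equivalent to that of $(\Om,\Oa)$-Tambara functors.
\end{introthm}

Chan first uses transfer systems to show that the norm functors exist. He then builds a second norm functor, on Tambara functors, and proves that the two agree, adapting a theorem of Hoyer. Finally he obtains the distributive law by induction on $|G|$. The comparison of norms has since been generalized by Spitz \cite{Spi}.

Two other approaches are closer to ours. In the complete case, Ullman \cite[Section 8]{Ull} characterizes Tambara functors by norm multiplications indexed on all maps of $G$-sets, starting from explicit presentations of the norms. Cnossen, Haugseng, Lenz and Linskens \cite{CHLL1,CHLL2} prove a very general $\infty$-categorical theorem of the same kind, using parametrized Day convolution and a localization theorem for $\infty$-categories of spans. We borrow the indexing from Ullman and Bachmann--Hoyois \cite{BaHo}, and our argument may be viewed as an elementary counterpart of that of \cite{CHLL2}. It uses none of the results just described.

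The proof never computes a norm functor. By the universal property, a norm multiplication along $f\colon X\to Y$ is a family of functions
\[
\nu_{f,A}\colon M(A)\to M(f_*A),
\]
one for each $G$-set $A$ over $X$, which commute with restrictions and transfers. Taking $A=X$ gives a function $N_f\colon M(X)\to M(Y)$. Every $A$ acquires a tautological section after base change to $f_*A$, and this forces
\[
\nu_{f,A}=N_pR_e,
\]
where $e$ and $p$ come from the exponential diagram of $A$. Commutation with transfers then reads $N_fT_t=T_qN_pR_e$, which is the distributive law. This one identity replaces the Tambara norm functors, the comparison theorem and the induction. In the complete case, Ullman already observed that the norms determine the norm multiplications.

Transfer systems play no part in this argument. However, the other main result of \cite{Chan} also has a short proof, and we include it.

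\begin{introthm}[Chan; proved below as Theorem \ref{thm:transfer}]\label{thm:B}
Whether two indexing categories are compatible can be read off from their transfer systems.
\end{introthm}

Section \ref{sec:background} fixes notation, and Section \ref{sec:compat} treats compatibility. In Section \ref{sec:structure} we construct the norm functors. Section \ref{sec:monoids} defines $\Om$-commutative monoids and spells out some conventions left implicit in \cite{Chan}. The equivalence is proved in Section \ref{sec:main}. A lemma about additive inverses is postponed to Section \ref{sec:technical}. Numbered references to \cite{Chan} are to the arXiv version of August 2022.

\section{Indexing Categories and Bi-incomplete Tambara Functors}\label{sec:background}

We begin with the definitions, following \cite{BH18,BH22}. All $G$-sets are finite, $\un=\{1,\dots,n\}$ has trivial action, and $K^g=gKg^{-1}$.

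An \emph{indexing category} $\cO$ is a wide, pullback stable, finite coproduct complete subcategory of the category $\Set^G$ of $G$-sets. It contains all injections and fold maps. The $H$-set $H/K$ is \emph{$\cO$-admissible} if the projection $G/K\to G/H$ lies in $\cO$. We always label pullback squares as follows:
\begin{equation}\label{eq:square}
\begin{tikzcd}
X' \ar[r,"v"] \ar[d,"f'"'] & X \ar[d,"f"]\\
Y' \ar[r,"u"'] & Y.
\end{tikzcd}
\end{equation}

For $f\colon X\to Y$, the pullback functor $f^*\colon\Set^G_{/Y}\to\Set^G_{/X}$ has a right adjoint $f_*$, with fibers
\[
(f_*A)_y=\prod_{x\in f^{-1}(y)}A_x .
\]
The \emph{exponential diagram} of $t\colon A\to X$ and $f$ is
\begin{equation}\label{eq:exp}
A\xleftarrow{\ e\ }X\times_Yf_*A\xrightarrow{\ p\ }f_*A\xrightarrow{\ q\ }Y,
\end{equation}
where $e(x,s)=s(x)$, $p(x,s)=s$, and $q$ is the structure map. A pair of indexing categories $(\Om,\Oa)$ is \emph{compatible} if $q\in\Oa$ whenever $f\in\Om$ and $t\in\Oa$. Except in Theorem \ref{thm:transfer}, we fix a compatible pair.

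\begin{defn}
Let $\cA_X$ be the category whose objects are $G$-sets over $X$ and whose morphisms are isomorphism classes of spans $A\xleftarrow{r}W\xrightarrow{t}B$ over $X$ with $t\in\Oa$, composed by pullback. We write such a span as $T_tR_r$. A \emph{semi-Mackey functor over $X$} is a functor $M\colon\cA_X\to\Set$ preserving finite products, which in $\cA_X$ are disjoint unions. Transfer along fold maps makes each $M(A)$ a commutative monoid. We call $M$ a \emph{Mackey functor} if these monoids are groups, and we write $\Mack(X)$ for the category of Mackey functors over $X$. The levelwise group completion of $M$ is denoted $M^+$.
\end{defn}

Taking the fiber over $eH$ identifies $\Mack(G/H)$ with the category $\Mack^H_{\Oa}$ of $\Oa$-Mackey functors for $H$. Objects and spans over a disjoint union split into two parts, so
\begin{equation}\label{eq:split}
\Mack(X_1\amalg X_2)\simeq\Mack(X_1)\times\Mack(X_2).
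\end{equation}

An $(\Om,\Oa)$-Tambara functor is a product preserving, additively group complete functor on the category of bispans $T_tN_fR_r$ with $f\in\Om$ and $t\in\Oa$. We use the standard description by generators and relations \cite[Sections 2.2 and 3]{BH22}.

\begin{defn}
An \emph{$(\Om,\Oa)$-Tambara functor} is an $M\in\Mack^G_{\Oa}$ with functions $N_f\colon M(X)\to M(Y)$, for $f\colon X\to Y$ in $\Om$, such that:
\begin{enumerate}
\item[(T1)] $N_{\id}=\id$ and $N_{gf}=N_gN_f$;
\item[(T2)] $R_uN_f=N_{f'}R_v$ for each square \eqref{eq:square};
\item[(T3)] $N_fT_t=T_qN_pR_e$ for each diagram \eqref{eq:exp} with $t\in\Oa$.
\end{enumerate}
Morphisms are maps of Mackey functors commuting with all $N_f$. We denote the category by $\Tamb^G_{(\Om,\Oa)}$.
\end{defn}

\section{Compatibility and Transfer Systems}\label{sec:compat}

To define norms we need $f_*$ to preserve the morphisms of $\Oa$, whereas compatibility is a condition on structure maps. The gap is closed by a standard property of exponential diagrams (compare \cite{Tam,GK}).

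\begin{lem}\label{lem:exp}
Let $f\colon X\to Y$, and let $h\colon A'\to A$ be a map over $X$. Write $e,p$ and $e',p'$ for the maps in the exponential diagrams of $A$ and $A'$. Let $k\colon D\to X\times_Yf_*A$ be the pullback of $h$ along $e$, and let $l\colon D\to A'$ be the other projection. Then the exponential diagram of $k$ and $p$ is
\[
D\xleftarrow{\ \bar e\ }X\times_Yf_*A'\xrightarrow{\ p'\ }f_*A'\xrightarrow{\ f_*h\ }f_*A,
\qquad\text{with } l\bar e=e'.
\]
\end{lem}

\begin{proof}
The fiber of $p$ over $s\in(f_*A)_y$ is $f^{-1}(y)$, and the fiber of $k$ over $(x,s)$ is $h^{-1}(s(x))$. A point of $p_*D$ over $s$ is therefore a choice of lift of each $s(x)$ to $A'$, that is, a point $s'\in f_*A'$ over $s$. This identification is equivariant, and under it evaluation is $\bar e(x,s')=((x,s),s'(x))$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.11]{Chan}}]\label{cor:preserve}
If $f\in\Om$ and $h\in\Oa$, then $f_*h\in\Oa$.
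\end{cor}

\begin{proof}
Pullback stability gives $p\in\Om$ and $k\in\Oa$. Apply compatibility to $k$ and $p$.
\end{proof}

The remainder of this section proves Theorem \ref{thm:B} and is not needed later. The \emph{transfer system} of $\cO$ is the relation $K\le_{\cO}H$ which holds when $H/K$ is admissible. We recall from \cite{BH18,Rub} that $f\in\cO$ if and only if $G_x\le_{\cO}G_{f(x)}$ for all $x$, and that $\le_{\cO}$ is a partial order preserved by intersection with any subgroup. Consequently, relations $K_i\le_{\cO}H_i$ imply $\bigcap K_i\le_{\cO}\bigcap H_i$.

\begin{thm}[{\cite[Theorem 4.10]{Chan}}]\label{thm:transfer}
Indexing categories $\Om$ and $\Oa$, with transfer systems $\le_m$ and $\le_a$, are compatible if and only if for all subgroups $K,L\le H$,
\[
K\le_mH\ \text{ and }\ K\cap L\le_aK\quad\Longrightarrow\quad L\le_aH .
\]
\end{thm}

Chan also requires that $\le_m$ refine $\le_a$. This is the case $L=K$.

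\begin{proof}
Suppose the pair is compatible and $K,L,H$ satisfy the hypotheses. Let $S=K/(K\cap L)\amalg *$, let $A=G\times_KS$, and let $f\colon G/K\to G/H$ be the projection. Then $A\to G/K$ lies in $\Oa$, and hence so does $f_*A\to G/H$. The fiber of the latter over $eH$ is $\Map_K(H,S)$, with action $(hs)(h')=s(h'h)$. Define $s(kl)=k(K\cap L)$ for $k\in K$ and $l\in L$, and put $s=*$ outside $KL$. Then $L$ fixes $s$. Conversely, $hs=s$ gives $s(h)=s(e)$, so $h\in L$. The stabilizer of $s$ is thus $L$, and $L\le_aH$.

For the converse we follow Chan's use of the normal core. Take $f\colon X\to Y$ in $\Om$, $A\to X$ in $\Oa$, and $s\in(f_*A)_y$. Put $H=G_y$, $L=G_s$ and $K=H\cap\bigcap_xG_x$, where $x$ runs over $f^{-1}(y)$. Then $K\le_mH$, and $K\cap L=H\cap\bigcap_xG_{s(x)}\le_aK$. Hence $G_s\le_aG_y$, as required.
\end{proof}

\section{The Symmetric Monoidal Mackey Functor of $\Oa$-Mackey Functors}\label{sec:structure}

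Our goal in this section is the first assertion of Theorem \ref{thm:A}. Like Hoyer and Chan, we define the norms by left Kan extension. Working over arbitrary $G$-sets lets us treat norms, restrictions and the box product together.

\begin{defn}[{\cite[Definition 5.1]{Chan}}]\label{defn:smmf}
A \emph{symmetric monoidal $\Om$-Mackey functor} assigns a symmetric monoidal category to each $H\le G$. These are connected by strong monoidal restrictions $\bR^H_K$, conjugations $c_g$ and, for $\Om$-admissible $H/K$, norms $\bN_K^H$. There are natural isomorphisms expressing that each kind of functor is closed under composition and that conjugations commute with the other two kinds. There is also a double coset isomorphism
\[
\bR^H_L\bN_K^H\cong\bigotimes_{\gamma\in L\backslash H/K}\bN^L_{L\cap K^\gamma}\bR^{K^\gamma}_{L\cap K^\gamma}c_\gamma .
\]
\end{defn}

Call a functor $P\colon\Set^G_{/X}\to\Set^G_{/Y}$ \emph{monomial} if it is a composite of functors $u^*$, for arbitrary $u$, and $f_*$, for $f\in\Om$. There are isomorphisms
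\begin{equation}\label{eq:regroup}
\id_*\cong\id\cong\id^*,\qquad g_*f_*\cong(gf)_*,\qquad w^*u^*\cong(uw)^*,\qquad u^*f_*\cong f'_*v^*,
\end{equation}
the last for a square \eqref{eq:square}. They show that every monomial functor has the form $f_*r^*$, so a point of $PA$ is a tuple of points of $A$. Each isomorphism in \eqref{eq:regroup} merely relabels the coordinates of these tuples.

A monomial functor preserves pullbacks, being a right adjoint, and it preserves maps in $\Oa$ by Corollary \ref{cor:preserve}. It therefore induces a functor $P\colon\cA_X\to\cA_Y$. For a semi-Mackey functor $M$ over $X$, the left Kan extension is
\[
\Lan_PM=\operatorname*{colim}_{(A,\;x\in M(A))}\cA_Y(PA,-).
\]
Because $M$ preserves finite products, the indexing category of this colimit has finite coproducts and so is sifted. Sifted colimits of sets commute with finite products, so $\Lan_PM$ is a semi-Mackey functor. (This is the theorem of Borceux and Day \cite{BD}.)

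For $M\in\Mack(X)$ we put $P_!M=(\Lan_PM)^+$. It comes with a natural transformation $\iota\colon M\to(P_!M)\circ P$, and composition with $\iota$ gives a bijection
\begin{equation}\label{eq:UP}
\Hom(P_!M,L)\cong\Nat(M,L\circ P)\qquad\text{for } L\in\Mack(Y).
\end{equation}
Here $\Nat$ denotes natural transformations of \emph{set-valued} functors. The next lemma, proved in Section \ref{sec:technical}, says that the group completion does no harm.

\begin{lem}\label{lem:completion}
Let $P\colon\cA_X\to\cA_Y$ be monomial and let $M$ be a semi-Mackey functor over $X$.
\begin{enumerate}
\item For $L\in\Mack(Y)$, the restriction map $\Nat(M^+,L\circ P)\to\Nat(M,L\circ P)$ is bijective.
\item If $M$ is a Mackey functor and $P=f_*$ with $f$ surjective, then $\Lan_PM$ is a Mackey functor.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:kan}
Let $P$ and $Q$ be composable monomial functors.
\begin{enumerate}
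\item There is a unique isomorphism $(QP)_!M\cong Q_!P_!M$ carrying $\iota$ to $\iota\circ\iota$.
\item For $u\colon Y'\to Y$, we may take $(u^*)_!M$ to be $C\mapsto M(C)$, where a $G$-set over $Y'$ is regarded as lying over $Y$. Then $\iota$ is the restriction $R_\pi$ along the projection $\pi\colon u^*B\to B$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:UP} and Lemma \ref{lem:completion}(1),
\[
\Hom(Q_!P_!M,L)\cong\Nat((\Lan_PM)^+,LQ)\cong\Nat(\Lan_PM,LQ)\cong\Nat(M,LQP),
\]
which proves (1). For (2), a span $u^*B\leftarrow W\to C$ over $Y'$ is the same as a span $B\leftarrow W\to C$ over $Y$. Hence $u^*\colon\cA_Y\to\cA_{Y'}$ is left adjoint to the forgetful functor, with unit $R_\pi$. Left Kan extension along a left adjoint is precomposition with its right adjoint.
\end{proof}

Write $\bN_f=(f_*)_!$ and $\bR_u=(u^*)_!$. Lemma \ref{lem:kan}(1) turns \eqref{eq:regroup} into \emph{canonical isomorphisms}
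\begin{equation}\label{eq:canonical}
\bN_{\id}\cong\id\cong\bR_{\id},\qquad\bN_g\bN_f\cong\bN_{gf},\qquad\bR_w\bR_u\cong\bR_{uw},\qquad\bR_u\bN_f\cong\bN_{f'}\bR_v .
\end{equation}
A map out of an iterated extension is determined by its composite with the maps $\iota$. Hence two composites of canonical isomorphisms agree whenever they relabel coordinates in the same way. We suppress these isomorphisms from now on.

\begin{prop}\label{prop:structure}
The categories $\Mack^H_{\Oa}$, with the box product, form a symmetric monoidal $\Om$-Mackey functor in which $\bN_K^H$ is left Kan extension along coinduction.
\end{prop}

\begin{proof}
Let $\nabla\colon\un\times X\to X$ be the fold map. Using \eqref{eq:split}, put
\[
M_1\boxtimes\dots\boxtimes M_n=\bN_\nabla(M_1,\dots,M_n).
\]
Since $\nabla_*$ is the fiber product over $X$, this is the box product, that is, Day convolution. For $n=0$ it is the Burnside Mackey functor. Its associativity, unit and symmetry constraints are canonical isomorphisms.

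Base change along the inclusions of summands gives $\bN_{f_1\amalg f_2}=\bN_{f_1}\times\bN_{f_2}$. The equation $f\circ\nabla=\nabla\circ(\un\times f)$ then shows that $\bN_f$ preserves $n$-fold box products for all $n\ge0$. So does $\bR_u$, because fold maps pull back to fold maps. The two paths around each coherence diagram relabel coordinates in the same way, so both functors are strong symmetric monoidal.

Define $\bN_K^H$ and $\bR^H_K$ using the projection $f\colon G/K\to G/H$, and define $c_g$ as restriction along $G/H^g\cong G/H$. Here $f_*$ is coinduction, and by Lemma \ref{lem:completion}(2) no group completion is involved. The isomorphisms required by Definition \ref{defn:smmf} are instances of \eqref{eq:canonical}. In particular, the double coset isomorphism is base change for the pullback
\[
G/L\times_{G/H}G/K\cong\coprod_\gamma G/(L\cap K^\gamma).\qedhere
\]
\end{proof}

\section{$\Om$-Commutative Monoids}\label{sec:monoids}

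We now recall the monoids in Theorem \ref{thm:A} and restate their axioms without reference to subgroups. For $M\in\Mack^G_{\Oa}$, write $M_X\in\Mack(X)$ for its restriction, so that $M_X(A)=M(A)$ and $\bR_uM_Y=M_{Y'}$. If $M$ is a monoid then so is each $M_X$, and we write $m$ for all iterated multiplications.

\begin{defn}\label{defn:monoid}
An \emph{$\Om$-commutative monoid} is a commutative monoid $M$ in $\Mack^G_{\Oa}$ with maps of monoids $\mu_K^H\colon\bN_K^HM_{G/K}\to M_{G/H}$, one for each $\Om$-admissible $H/K$, such that:
\begin{enumerate}
\item $\mu_H^H=\id$ and $\mu_L^H=\mu_K^H\circ\bN_K^H(\mu_L^K)$;
\item $c_g(\mu_K^H)=\mu_{K^g}^{H^g}$;
\item $\bR^H_L(\mu_K^H)=m\circ\boxtimes_\gamma\,\mu^L_{L\cap K^\gamma}$ for $L\le H$, under the double coset isomorphism.
\end{enumerate}
Morphisms are maps of monoids commuting with all $\mu_K^H$. We denote the category by $\Comm_{\Om}(\Mack_{\Oa})$.
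\end{defn}

Remark \ref{rem:defn} compares this with the wording in \cite{Chan}.

\begin{lem}\label{lem:orbits}
An $\Om$-commutative monoid structure on $M$ is the same as a family of maps $\mu_f\colon\bN_fM_X\to M_Y$, for all $f\colon X\to Y$ in $\Om$, such that:
\begin{enumerate}
\item[(M1)] $\mu_{\id}=\id$ and $\mu_{gf}=\mu_g\circ\bN_g(\mu_f)$;
\item[(M2)] $\bR_u(\mu_f)=\mu_{f'}$ for each square \eqref{eq:square}.
\end{enumerate}
The morphisms of monoids are the maps of Mackey functors commuting with all $\mu_f$.
\end{lem}

\begin{proof}
Suppose given such a family. By (M2), $\mu_{f_1\amalg f_2}=(\mu_{f_1},\mu_{f_2})$. The maps $\un\to *$ give multiplications $M^{\boxtimes n}\to M$. These are associative and unital by (M1), and commutative by (M2) applied to permutations of $\un$. By (M2) again, the fold maps of $X$ give the multiplications of $M_X$. Applying (M1) to $f\circ\nabla=\nabla\circ(\un\times f)$ shows that $\mu_f$ is a map of monoids. If $X=\coprod X_i$ and $f_i=f|_{X_i}$, then $f=\nabla\circ\coprod f_i$, so
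\begin{equation}\label{eq:product}
\mu_f=m\circ\boxtimes_i\,\mu_{f_i}.
\end{equation}
Thus the maps $\mu_K^H=\mu_{G/K\to G/H}$ satisfy Definition \ref{defn:monoid}. Together with $m$, they determine the family.

Conversely, start with an $\Om$-commutative monoid. If $f$ is a map of orbits, a point $x\in X$ identifies it with $G/G_x\to G/G_{f(x)}$. This defines $\mu_f$, independently of $x$ by axiom (2). If only $Y$ is an orbit, define $\mu_f$ by \eqref{eq:product} using the orbits of $X$. In general, define it separately over each orbit of $Y$. Since $M$ is a commutative monoid, \eqref{eq:product} then holds for every decomposition of $X$. Axioms (M1) and (M2) can be checked over each orbit of the final target.

For (M2), we may therefore assume that $Y'$ is an orbit, and replace $Y$ by its image. By \eqref{eq:product} and the monoidality of $\bR_u$, we may also assume that $X$ is an orbit. The square is then isomorphic to the pullback of $G/K\to G/H\leftarrow G/L$, and (M2) is axiom (3).

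For (M1), let $g\colon Y\to Z$ with $Z$ an orbit. Both sides are products over the orbits of $Y$, so we may assume that $Y$ is an orbit. Let the $X_i$ be the orbits of $X$. Since $\mu_g$ is a map of monoids, axiom (1) gives
\[
\mu_g\circ\bN_g\bigl(m\circ\boxtimes_i\,\mu_{f_i}\bigr)
=m\circ\boxtimes_i\bigl(\mu_g\circ\bN_g(\mu_{f_i})\bigr)
=m\circ\boxtimes_i\,\mu_{gf_i}=\mu_{gf}.
\]
The two constructions are inverse, and the claim about morphisms follows from \eqref{eq:product}.
\end{proof}

\begin{remark}\label{rem:defn}
We read \cite[Definition 5.6]{Chan} with three conventions that are used in the proofs there. The monoid is commutative, the $\mu_K^H$ are maps of monoids, and the axioms printed for the ambient group $G$ are imposed for every subgroup. Some such reading is necessary: if $G=C_4$ and $C_2/e$ is the only nontrivial admissible orbit, the printed axioms allow $\mu_e^{C_2}=0$.

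With these conventions the two definitions agree. Chan has our transitivity and conjugation axioms, a triangle identity, and a larger double coset diagram. The triangle identity includes $\mu_H^H=\id$, and the degenerate case of the larger diagram is our (3). Conversely, (3) with $L=K$ implies the triangle identity, since the $\mu$ preserve units. The two paths around the larger diagram are the two expressions which (M1) gives for the norm multiplication along $G/L\times G/H\to G/K$, factored through $G/L$ or through $G/K\times G/H$. For an ambient subgroup $J$, take these products over $G/J$.
\end{remark}

\section{Tambara Functors Are the $\Om$-Commutative Monoids}\label{sec:main}

This section contains the comparison itself. We first use the universal property to remove the norm functors from the definition of a monoid, and then match the resulting operations with those of a Tambara functor.

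\begin{lem}\label{lem:elements}
An $\Om$-commutative monoid structure on $M$ is the same as a family of functions $\nu_{f,A}\colon M(A)\to M(f_*A)$, for $f\colon X\to Y$ in $\Om$ and $A$ over $X$, such that:
\begin{enumerate}
\item[(E1)] $R_{f_*h}\,\nu_{f,A}=\nu_{f,A'}R_h$ for each $h\colon A'\to A$ over $X$;
\item[(E2)] $\nu_{f,A}T_h=T_{f_*h}\,\nu_{f,A'}$ for each such $h$ in $\Oa$;
\item[(E3)] $\nu_{\id,A}=\id$ and $\nu_{gf,A}=\nu_{g,f_*A}\,\nu_{f,A}$;
\item[(E4)] $R_\pi\,\nu_{f,A}=\nu_{f',v^*A}R_\pi$ for each square \eqref{eq:square}, where $\pi$ denotes the projections $f'_*v^*A=u^*f_*A\to f_*A$ and $v^*A\to A$.
\end{enumerate}
The morphisms of monoids are the maps of Mackey functors commuting with all $\nu_{f,A}$.
\end{lem}

\begin{proof}
By \eqref{eq:UP}, a map $\mu_f$ corresponds to a natural transformation $\nu_f=\mu_f\circ\iota\colon M_X\to M_Y\circ f_*$. Its naturality is (E1) and (E2). By Lemma \ref{lem:kan}, the equations (M1) and (M2) can be tested after composing with $\iota\circ\iota$. For (M1) this gives (E3). For (M2) it gives (E4), since the map $\iota$ of a restriction functor is $R_\pi$. The statement about morphisms also follows from \eqref{eq:UP}.
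\end{proof}

\begin{prop}\label{prop:toTambara}
Let $M$ be an $\Om$-commutative monoid, and put $N_f=\nu_{f,X}\colon M(X)\to M(f_*X)=M(Y)$. Then for every exponential diagram \eqref{eq:exp} with $f\in\Om$,
\begin{equation}\label{eq:key}
\nu_{f,A}=N_pR_e ,
\end{equation}
and the $N_f$ make $M$ a Tambara functor.
\end{prop}

\begin{proof}
Form the square \eqref{eq:square} with $u=q$. Then $Y'=f_*A$, $X'=X\times_Yf_*A$ and $f'=p$. The $G$-set $v^*A=X'\times_XA$ over $X'$ has the section $\sigma=(\id,e)$, with $\pi\sigma=e$. The map
\[
p_*\sigma\colon f_*A=p_*X'\longrightarrow p_*v^*A=f_*A\times_Yf_*A
\]
is the diagonal, because it sends $s$ to the tuple of values $e(x,s)=s(x)$. Hence $\pi\circ p_*\sigma=\id$. By (E4) and then (E1),
\[
\nu_{f,A}=R_{p_*\sigma}R_\pi\,\nu_{f,A}=R_{p_*\sigma}\,\nu_{p,v^*A}R_\pi=\nu_{p,X'}R_\sigma R_\pi=N_pR_e .
\]
This proves \eqref{eq:key}. Axioms (T1) and (T2) are (E3) and (E4) with $A=X$. For (T3), apply (E2) to $t\colon A\to X$, noting that $f_*t=q$:
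\[
N_fT_t=T_q\,\nu_{f,A}=T_qN_pR_e.\qedhere
\]
\end{proof}

In the other direction we take \eqref{eq:key} as a definition. The bispans $N_pR_e$ also occur in \cite[Section 7]{Chan}, where they are used to compare the two norm functors.

\begin{prop}\label{prop:toMonoid}
If $M$ is a Tambara functor, the functions $\nu_{f,A}=N_pR_e$ satisfy \textup{(E1)--(E4)}, and $\nu_{f,X}=N_f$.
\end{prop}

\begin{proof}
When $A=X$ we have $e=\id$ and $p=f$, so $\nu_{f,X}=N_f$. When $f=\id$, both $e$ and $p$ are identities, so $\nu_{\id,A}=\id$.

Let $w\colon B\to f_*A$ be any map over $Y$. Write $\hat w\colon X\times_YB\to A$ for its adjunct and $f_B\colon X\times_YB\to B$ for the projection. The pullback of $p$ along $w$ is $f_B$, so (T2) gives
\begin{equation}\label{eq:adjunct}
R_w\,\nu_{f,A}=N_{f_B}R_{\hat w}.
\end{equation}
Three of the axioms are instances of this formula.

For (E1), take $w=f_*h$. Then $f_B=p'$ and $\hat w=he'$, in the notation of Lemma \ref{lem:exp}. The right side of \eqref{eq:adjunct} is therefore $\nu_{f,A'}R_h$.

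For (E4), take $w=\pi\colon f'_*v^*A\to f_*A$. Then $X\times_YB=X'\times_{Y'}B$, and $\hat w$ is the evaluation map of $v^*A$ followed by $\pi$. The right side is therefore $\nu_{f',v^*A}R_\pi$.

For (E3), let $g\colon Y\to Z$ and $C=g_*f_*A$, and take $w$ to be the evaluation map $B=Y\times_ZC\to f_*A$. Then $X\times_YB=X\times_ZC$, and $\hat w$ is the evaluation map for $gf$. By (T1),
\[
\nu_{g,f_*A}\,\nu_{f,A}=N_{g_C}R_w\,\nu_{f,A}=N_{g_C}N_{f_B}R_{\hat w}=N_{(gf)_C}R_{\hat w}=\nu_{gf,A}.
\]

Finally, (E2) follows from Lemma \ref{lem:exp} and (T3):
\[
\nu_{f,A}T_h=N_pR_eT_h=N_pT_kR_l=T_{f_*h}N_{p'}R_{\bar e}R_l=T_{f_*h}\,\nu_{f,A'}.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 8.4]{Chan}}]\label{thm:main}
For every compatible pair $(\Om,\Oa)$, Proposition \ref{prop:toTambara} defines an isomorphism of categories
\[
\Phi\colon\Comm_{\Om}(\Mack_{\Oa})\longrightarrow\Tamb^G_{(\Om,\Oa)}
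\]
which preserves underlying Mackey functors.
\end{thm}

\begin{proof}
The constructions of Propositions \ref{prop:toTambara} and \ref{prop:toMonoid} are mutually inverse, by the formulas $N_f=\nu_{f,X}$ and $\nu_{f,A}=N_pR_e$. The same formulas show that a map of Mackey functors commutes with all $N_f$ if and only if it commutes with all $\nu_{f,A}$.
\end{proof}

\begin{remark}
The element $N_f(x)=\mu_f(\iota(x))$ is what Chan calls the external norm of $x$, so $\Phi$ is the functor he considers. If all group completions are omitted, the same proof gives the theorem for semi-Mackey and semi-Tambara functors, and Lemma \ref{lem:completion} is not needed.
\end{remark}

\section{Proof of the Technical Lemma}\label{sec:technical}

It remains to deal with additive inverses. We use the classical method of polynomial maps, which also underlies the group completion of semi-Tambara functors; see \cite{Tam} and \cite[Section 13]{Str}.

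\begin{proof}[Proof of Lemma \ref{lem:completion}]
Write $P=f_*r^*$, and let $d$ bound the sizes of the fibers of $f$. Let $L$ be a semi-Mackey functor over $Y$ and let $\nu\colon M\to L\circ P$ be natural. We first expand $\nu$ on a sum.

Fix $x=(x_1,\dots,x_n)\in M(A)^n=M(\un\times A)$. A point of $P(\un\times A)$ is a tuple of at most $d$ points of $A$, each carrying a label in $\un$. For $J\subseteq\un$, let $W_J$ be the $G$-subset of tuples whose set of labels is exactly $J$. Let $c_J\in L(PA)$ be the image of $\nu(x)$ under the span $P(\un\times A)\leftarrow W_J\to PA$. The right leg lies in $\Oa$, being an inclusion followed by $P\nabla$.

For $I\subseteq\un$, the span $\un\times A\leftarrow I\times A\to A$ carries $x$ to $\sum_{i\in I}x_i$, and $P(I\times A)=\coprod_{J\subseteq I}W_J$. Naturality therefore gives
\begin{equation}\label{eq:expand}
\nu\Bigl(\sum_{i\in I}x_i\Bigr)=\sum_{J\subseteq I}c_J .
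\end{equation}
If $|J|>d$, then $W_J$ is empty and $c_J=0$.

For (1), assume that $L$ is a Mackey functor. For a commutative monoid $B$, let $\Lambda(B)=\mathbb Z[B]/\mathfrak a^{d+1}$, where $\mathfrak a$ is the augmentation ideal of the monoid ring. The ideal $\mathfrak a^{d+1}$ is additively spanned by the products $\prod_{i=1}^{d+1}([x_i]-1)$. By \eqref{eq:expand} and inclusion--exclusion, the linear extension of $\nu$ sends such a product to $c_{\{1,\dots,d+1\}}=0$. Hence $\Nat(M,L\circ P)$ is the set of natural homomorphisms $\Lambda(M)\to L\circ P$. The same holds with $M^+$ in place of $M$.

It now suffices to see that $\Lambda(B)\to\Lambda(B^+)$ is an isomorphism. Each $[x]\in\Lambda(B)$ is a unit, since $[x]-1$ is nilpotent. So $B\to\Lambda(B)$ extends to a ring map $\mathbb Z[B^+]\to\Lambda(B)$. This map preserves augmentations, so it factors through $\Lambda(B^+)$ and provides the inverse.

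For (2), take $L=\Lan_PM$ and let $\nu$ be the universal transformation. Since $f$ is surjective, every tuple has at least one coordinate, so $c_\emptyset=0$. Given $y\in M(A)$, apply \eqref{eq:expand} to $x=(y,-y)$. We obtain $\nu(0)=0$ and $\nu(y)=c_{\{1\}}$, and then
\[
0=\nu(y-y)=\nu(y)+c_{\{2\}}+c_{\{1,2\}}.
\]
Thus $\nu(y)$ has an additive inverse. Every element of $L$ is the image of some $\nu(y)$ under a span, and spans act additively. Hence $L$ is a Mackey functor.
\end{proof}

\end{document}
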